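\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cyl}{cyl}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\CS}{CS}

\begin{document}
\title[Periods and obstructions]{Periods and obstructions: A sharp variational theorem for families of curves on $K$-trivial threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper asks when a family of curves on a $K$-trivial threefold deforms with the threefold. Besides the vanishing of periods, a connected component $V$ of the Hilbert scheme imposes at most $h^0(\OO_V)-1$ conditions. It imposes no further condition if it is reduced, or if its transversal vanishing cycles survive in codimension one. In these cases the variational generalized Hodge conjecture follows. An example shows that the bound is attained, and that a deformation statement of Clemens needs correction.
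\end{abstract}

\maketitle

\section{Introduction}

This paper concerns families of curves on a smooth projective threefold $X_0$ with trivial canonical bundle. Such a family can follow a deformation $X_t$ only if the holomorphic $3$-form of $X_t$ has zero periods on the $3$-cycles which the family sweeps out. We ask how far this condition is from being sufficient.

The closest earlier work is that of Clemens \cite{C3}. There the $X_t$ are zero schemes of sections of a vector bundle on a fixed manifold $P$, and the curves $Z$ are smooth with $H^1(N_{Z/P})=0$. Let $M_0$ be the largest abelian subvariety of the intermediate Jacobian $J(X_0)$ which annihilates $H^{3,0}$. It is asserted in \cite[\S1.4]{C3} that the family deforms whenever $M_0$ does, and this is how the variational form of the generalized Hodge conjecture in \cite[Theorem 5.1]{C3} is obtained. An example of Voisin, studied in \cite{CK2}, shows that the hypothesis on $N_{Z/P}$ cannot simply be dropped from that assertion.

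We shall see that the answer is governed by the Hilbert scheme of $X_0$ itself. Our theorem needs no ambient variety, allows arbitrary singularities of the curves, and replaces the deformation of $M_0$ by the weaker condition on periods. It bounds the number of remaining obstructions, and gives two criteria for there to be none. These obstructions do occur, even under all the hypotheses of \cite{C3}: the assertion just quoted is false as it stands.

When the Hilbert scheme is smooth, the mechanism is familiar. The obstruction bundle is then the cotangent bundle, and the obstruction is a holomorphic $1$-form given by the Abel--Jacobi mapping; see \cite{AK}, \cite[\S8]{CFKM}, \cite{KKLM}, and \cite{W1} for ruled surfaces. Our subject is the singular and non-reduced case.

\subsection{The tool: Chern--Simons integral as potential}

Moduli spaces on $K$-trivial threefolds are locally gradient schemes. This is due to Clemens \cite{C2} for smooth curves and to Joyce and Song \cite{JS} for sheaves on Calabi--Yau threefolds, following the gauge theory of \cite{Th}. Joyce \cite{J} observed that the local potentials patch modulo the square of the gradient ideal. Relative versions, in which exactness becomes a condition, are found in \cite{Pa} and \cite{KKPS}. We use these ideas in an explicit form, which exhibits the monodromy of the potential as a period.

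\subsection{The setting: The relative Hilbert scheme}

Let $B$ be a polydisk, which we shrink about $0$ as needed. Let $X/B$ be a smooth projective family of connected threefolds, and let $\Omega=(\Omega_t)$ be a nowhere zero section of $\omega_{X/B}$. We fix a $C^\infty$ trivialization
\[
X\cong Y\times B
\]
in which each $\{y\}\times B$ is a complex submanifold \cite[Proposition 9.5]{Vo}. Homology has rational coefficients.

Let $H/B$ be the relative Hilbert scheme of one-dimensional subschemes with a given Hilbert polynomial, and let $\mathcal I$ be the universal ideal sheaf. Throughout,
\[
V\subseteq H_0
\]
is a connected Zariski-open subscheme of the central fiber, regarded as an analytic space. Put
\[
\nu(V)=\dim H^0(V,\OO_V)-1 .
\]
If $V$ is a connected component of $H_0$, this is the (finite) dimension of the space of nilpotent functions on $V$.

An \emph{arc} is a holomorphic map $(\Delta,0)\to(B,0)$ from a disk. We say that $V$ \emph{deforms} along the arc if it lies in the closure of the part of $H\times_B\Delta$ over $\Delta-\{0\}$.

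\subsection{Abel--Jacobi mapping and periods}

Slant product with $-\ch_2(\mathcal I)$, followed by Poincar\'e duality, gives the cylinder map
\[
\cyl:H_1(H)\to H_3(Y).
\]
Put $K_V=\cyl H_1(V)$. The \emph{period locus} $B_V\subseteq B$ is the analytic subspace defined by the functions
\[
t\mapsto\int_\gamma\Omega_t,\qquad\gamma\in K_V .
\]
Let $\tilde V$ be a resolution of the reduced closure $\bar V$ of $V$. Let $A_V\subseteq J(X_0)$ be the abelian subvariety generated by the Abel--Jacobi images of the Albanese varieties of the components of $\tilde V$. It annihilates $H^{3,0}(X_0)$.

\begin{lemma}\label{AJ}
We have $K_V=H_1(A_V)$. In particular $0\in B_V$.
\end{lemma}

\begin{proof}
On $H_1(\tilde V)$ the cylinder map is induced by the Abel--Jacobi mapping, so its image is $H_1(A_V)$. The transpose $H^3(X_0)(1)\to H^1(\bar V)$ of $\cyl$ is a morphism of mixed Hodge structures with source pure of weight one. The kernel of $H^1(\bar V)\to H^1(\tilde V)$ has weight zero \cite{De}. Hence $H_1(\bar V)$ and $H_1(\tilde V)$ have the same image. Finally, a dense Zariski-open subset of $\tilde V$ maps to $V$, and its $H_1$ surjects onto $H_1(\tilde V)$.
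\end{proof}

\begin{lemma}\label{nec}
Suppose that $V$ deforms along an arc. Then, for small $t\neq0$, families of curves on $X_t$ generate an abelian subvariety $A'_t\subseteq J(X_t)$ such that $H_1(A'_t)\subseteq H_3(Y)$ is independent of $t$ and contains $K_V$. In particular the arc lies in $B_V$.
\end{lemma}

\begin{proof}
An irreducible component $S$ of $\bar V$ lies in a component of $H\times_B\Delta$ which dominates $\Delta$. Let $T$ be a resolution of that component. We may assume that $T$ is connected and that $T^*=T-T_0$ is smooth over $\Delta^*=\Delta-\{0\}$. Then
\[
H_1(T_t)\to H_1(T^*)\to H_1(\Delta^*)
\]
is exact. The surjection $H_1(T^*)\to H_1(T)$ kills a small loop around a component of $T_0$, and that loop is non-zero in $H_1(\Delta^*)$. So $H_1(T_t)\to H_1(T)$ is onto, and the abelian variety generated by $T_t$ has first homology $\cyl H_1(T)$.

Some smooth projective variety mapping to $T$ dominates a resolution $\tilde S$ of $S$, and its $H_1$ surjects onto $H_1(\tilde S)$. So $\cyl H_1(\tilde S)\subseteq\cyl H_1(T)$. Now sum over $S$.
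\end{proof}

\subsection{The result}

Theorem \ref{main} gives converses to Lemma \ref{nec}. First, the Hilbert scheme is flat along $V$ over a subspace $B'\subseteq B_V$ with
\[
\dim B'\geq\dim B_V-\nu(V).
\]
This applies to every connected component of the Hilbert scheme of curves on every $K$-trivial threefold. If $\nu(V)=0$, for instance if $V$ is a reduced connected component with arbitrary singularities, then the Hilbert scheme is even locally trivial over all of $B_V$.

Second, nilpotents do no harm if $V$ is \emph{tame} in codimension one. This is a local condition on Milnor fibers (Definition \ref{tame}). It holds for equisingular families of any multiplicity, and for the lines on the Fermat quintic. Under either criterion, $V$ deforms along an arc if and only if the periods vanish on the arc.

Finally, Theorem \ref{counter} gives a family of smooth rational curves in the setting of \cite{C3} with
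\[
M_0=0,\qquad B_V=B,\qquad \dim B=\nu(V)=2,
\]
which deforms along no non-constant arc.

\subsection{Organization of the proof}

In \S\ref{grad} we construct local potentials for $H/B$ which agree over $B_V$. In \S\ref{inf} we show that the obstruction to trivializing them, order by order, is a global function on $V$. In \S\ref{arc} we work along an arc. There the first obstruction to deforming $V$ is a multivalued function on an open subset of $V_{red}$, and a pole of that function forces a vanishing cycle to bound. The main theorem is assembled in \S\ref{mainsec}, and \S\ref{ex} contains the examples.

\section{The Hilbert scheme as gradient scheme with periods}\label{grad}

\subsection{Adapted connections}

An \emph{embedding} at $p\in H_0$ is a closed embedding over $B$ of the germ $(H,p)$ in a smooth germ $U=U_0\times B$. We write $I$ for its ideal, $u_1,\dots,u_n$ for coordinates on $U_0$, and $\partial_j=\partial/\partial u_j$. The embedding is \emph{minimal} if $n=\dim T_pH_0$.

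A \emph{family} of functions, forms or connections on an open subset of $Y$ will mean a $C^\infty$ family which depends holomorphically on the point of $U$. We write $\alpha\equiv0$ if $\alpha$ is locally a combination of families with coefficients in $I$. This relation is preserved by the exterior derivative $d$ of $Y$ and by integration over $Y$. By our choice of trivialization, $\Omega$ is a family of closed forms, and a local holomorphic function $h$ on $X\times_BU$ is a family with $dh\wedge\Omega=0$.

Let $E$ be a holomorphic vector bundle on $X\times_BH$, and $E_p$ its restriction to $X_0\times\{p\}$. The transition matrices of $E$ are families modulo $I$. Extend the identity of $E_p$ in each of finitely many holomorphic frames, and sum with a partition of unity on $Y$. This identifies $E$, modulo $I$, with the constant family $E_p$. Patch the trivial connections of the frames in the same way, and lift to $U$. We obtain a family $A$ of connections on $E_p$ which is \emph{adapted}: its matrix $\theta$ in any holomorphic frame satisfies $\theta\wedge\Omega\equiv0$. Since $\Omega$ is closed, the curvature satisfies
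\begin{equation}\label{curv}
F_A\wedge\Omega\equiv0 .
\end{equation}

For two connections on a bundle over $Y$, put
\begin{equation}\label{cs}
\CS_t(A,A+b)=\int_Y\tr\left(b\wedge F_A+\tfrac12\,b\wedge d_Ab+\tfrac13\,b^3\right)\wedge\Omega_t .
\end{equation}
The following standard properties use only that $\Omega_t$ is closed.

i) $\CS_t(A,A')+\CS_t(A',A'')=\CS_t(A,A'')$.

ii) The derivative of $\CS_t(A,A')$ in $A'$ is $\int_Y\tr(\dot A'\wedge F_{A'})\wedge\Omega_t$.

iii) For a bundle automorphism $g$ we have $\CS_t(A,g^*A)=\int_Y\tau(g)\wedge\Omega_t$. Here $\tau(g)\in H^3(Y,\C)$ is a universal constant times the slant product with $[S^1]$ of $\ch_2$ of the bundle on $Y\times S^1$ with clutching function $g$.

\subsection{Potentials}

Choose a finite resolution $E^\bullet\to\mathcal I$ by vector bundles on $X\times_BH$. For each $i$, fix a $C^\infty$ bundle on $Y$ isomorphic to the bundles $E^i_p$, $p\in V$, and a connection $A^i_*$ on it. A \emph{marking} at $p$ is a homotopy class of isomorphisms of the $E^i_p$ with these fixed bundles. Markings can be transported along paths in $V$. Given an embedding, a marking, and adapted families $A^i$, put
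\begin{equation}\label{pot}
\Phi(u,t)=\sum_i(-1)^i\CS_t\bigl(A^i_*,A^i(u,t)\bigr).
\end{equation}
This is a holomorphic function on $U$, and by \eqref{curv}
\begin{equation}\label{dpot}
\partial_j\Phi=\sum_i(-1)^i\int_Y\tr(\partial_jA^i\wedge F_{A^i})\wedge\Omega\ \in\ I .
\end{equation}

\begin{lemma}\label{mono}
Modulo $I^2$, the function $\Phi$ depends only on the embedding and the marking. A change of marking adds a function of $t$. Transport of the marking around a loop $\ell$ adds a constant multiple of $\int_{\cyl(\ell)}\Omega_t$.
\end{lemma}

\begin{proof}
Two identifications of $E^i$ with the fixed bundle differ by a family of automorphisms. By iii), this does not affect $\Phi$ if the marking is unchanged, and otherwise has the stated effect.

With the identification fixed, two adapted families differ by $b$ with $b\wedge\Omega\equiv0$. Write $b=b'+b''$, where $b'$ has type $(1,0)$ on $X_t$ and $b''$ has type $(0,1)$ on $X_0$. Both are families. On forms of the latter type, multiplication by $\Omega_t$ has a left inverse holomorphic in $t$, so $b''\equiv0$. Since $b'\wedge\Omega=0$ and $d_Ab'\wedge\Omega=0$, all terms of \eqref{cs} containing $b'$ vanish. The others lie in $I^2$ by \eqref{curv}.
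\end{proof}

A \emph{potential} is any function congruent to \eqref{pot} modulo $I^2$. Potentials pull back to potentials under maps of embeddings which are the identity on $H$, because adapted families do. A \emph{chart} is an embedding with a potential such that
\[
I=(\partial_1\Phi,\dots,\partial_n\Phi).
\]
A chart at $p$ is a chart at nearby points. If $(U,\Phi)$ is a chart, so is $(U\times\C,\Phi+z^2)$. We call this \emph{adding a square}.

\begin{lemma}\label{exist}
A minimal embedding, with the function \eqref{pot}, is a chart.
\end{lemma}

\begin{proof}
Let $Z\subset X_0$ be the subscheme given by $p$. We use the description of $H$ as the moduli space of torsion-free sheaves of rank one with trivial determinant \cite[\S3]{Th}, \cite[\S1]{MNOP}, \cite[\S4]{HT}. It says that $T_pH_0$ is the trace-free group $\Ext^1(I_Z,I_Z)_0$, and that a family of subschemes extends across a small extension over $B$ exactly when the obstruction class of its ideal sheaf vanishes. That class lies in $\Ext^2(I_Z,I_Z)_0$.

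Suppose that the $\partial_j\Phi$ do not generate $I$. Let $\mathfrak n$ be the maximal ideal of $\OO_{U,p}$. By Nakayama's lemma the $\partial_j\Phi$ lie in an ideal $I'\subset I$ with $I/I'\cong\C$. For large $k$, the surjection
\[
R'=\OO_{U,p}/(I'+\mathfrak n^k)\to R=\OO_{U,p}/(I+\mathfrak n^k)
\]
has a one-dimensional kernel $\C\epsilon$.

The universal family over $R$ does not extend over $R'$. Indeed, an extension would give an $\OO_B$-homomorphism $\OO_{U,p}\to R'$ which kills $I$ and differs from the projection by an $\OO_B$-derivation into $\C\epsilon$. By minimality $I\subseteq\mathfrak n^2+\m_B\OO_{U,p}$, so the derivation kills $I$. Then the projection would kill $I$, which it does not. So the obstruction $o\in\Ext^2(I_Z,I_Z)_0$ is non-zero.

Over $R'$ we have $F_{A^i}\wedge\Omega=\epsilon\,o^i\wedge\Omega_0$, where the $(0,2)$-form $o^i$ is the Dolbeault representative of the obstruction to extending $E^i$. At $p$, the $(0,1)$-part of $\partial_jA^i$ represents the Kodaira--Spencer class of $E^i$ in the direction $\partial_j$. In the Dolbeault complex of $\mathcal Hom^\bullet(E^\bullet_p,E^\bullet_p)$, these forms are the diagonal components of $o$ and of the Kodaira--Spencer class $\kappa_j$ of $I_Z$. The remaining components come from the differential of $E^\bullet$. They raise the index $i$, and so do not contribute to a trace. Hence \eqref{dpot} gives
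\[
\partial_j\Phi=\pm\,\epsilon\int_{X_0}\tr(\kappa_j\circ o)\wedge\Omega_0\quad\text{in }R'.
\]
The $\kappa_j$ span $\Ext^1(I_Z,I_Z)_0$. By Serre duality the right side is non-zero for some $j$. This contradicts $\partial_j\Phi\in I'$.
\end{proof}

\subsection{Comparison of charts}

The next lemma is a version with parameters of a lemma of Tougeron; compare \cite[\S2]{J}.

\begin{lemma}\label{compare}
Given two charts at $p$ with the same marking, after adding squares there is a $B$-isomorphism between them which is the identity on $H$ and carries one potential to the other.
\end{lemma}

\begin{proof}
By the splitting lemma with parameters, every chart is obtained from a minimal one by adding squares. Two minimal embeddings are isomorphic. So it suffices to compare $\Phi$ and $\Phi+\sum q_{jk}\,\partial_j\Phi\,\partial_k\Phi$ on a minimal embedding. The Hessian of $\Phi$ in $u$ vanishes at $p$, so
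\[
\Phi(u+v,t)=\Phi(u,t)+v^T\nabla\Phi+v^Th(u,v,t)\,v,
\]
where the matrix $h$ vanishes at $p$ when $v=0$. We try $v=\xi\,\nabla\Phi$ for a matrix $\xi(u,t)$. It is enough that
\[
\xi^T+\xi^Th(u,\xi\nabla\Phi,t)\,\xi=q .
\]
At $p$ the left side is $\xi^T$, so the implicit function theorem gives a solution. The map $u\mapsto u+\xi\nabla\Phi$ is the identity on $H$. It is an isomorphism because the Hessian vanishes at $p$.
\end{proof}

Fix a point $p_0\in V$ and a marking there. Call a chart \emph{normalized} if its marking is obtained from this one by transport in $V$. Every chart can be normalized by adding a function of $t$. The three lemmas give:

\begin{proposition}\label{atlas}
Every point of $V$ has a normalized chart. After restricting to $B_V$ and adding squares, any two normalized charts at a point are related by a $B_V$-isomorphism which is the identity on $H\times_BB_V$ and preserves the potential.
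\end{proposition}

From now on all charts are normalized, and we write
\[
f=\Phi|_{t=0},\qquad I_0=(\partial_1f,\dots,\partial_nf).
\]
The functions $f$ take one and the same value at all points of $V$. After subtracting a constant, this value is $0$.

\section{Infinitesimal obstructions}\label{inf}

\subsection{Obstructions as functions}

Let $\Lambda$ be the local ring of $B_V$ at $0$, with maximal ideal $\m$. Let
\[
N=\{\mu\in H^0(V,\OO_V):\mu(p_0)=0\},
\]
and assume that $\nu=\nu(V)=\dim N$ is finite.

Let $R$ be an Artinian quotient of $\Lambda$ and let $c\in\m R$. Call $(R,c)$ \emph{trivial} if at every $p\in V$ there are a chart and an $R$-automorphism $\psi$ of $\OO_{U_0,p}\otimes R$, the identity modulo $\m$, with
\[
\psi(\Phi)=f+c .
\]
Then $H\times_B\operatorname{Spec}R$ is locally a product along $V$, and in particular is flat there.

Suppose that $(R,c)$ is trivial, and that $R=R'/J$, where $R'$ is a quotient of $\Lambda$ and $\m J=0$. Lift $c$ to $c'\in R'$, and lift each $\psi$ to an automorphism $\psi'$ over $R'$. Then
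\begin{equation}\label{mu}
\psi'(\Phi)=f+c'+\mu,\qquad\mu\in\OO_{U_0,p}\otimes J .
\end{equation}

\begin{lemma}\label{glue}
For fixed $c'$, the classes of the functions $\mu$ modulo $I_0$ are independent of all choices, and define an element of $H^0(V,\OO_V)\otimes J$. If it vanishes, then $(R',c')$ is trivial, by automorphisms which lift the given ones.
\end{lemma}

\begin{proof}
Take two expressions \eqref{mu} at a point, with error terms $\mu_1$ and $\mu_2$. Adding squares does not change their classes. Apply Proposition \ref{atlas}, and use the restriction of its isomorphism to $t=0$ to identify the two spaces $U_0$ and the two functions $f$. We obtain an automorphism $\chi$ over $R'$, the identity modulo $\m$, with
\[
\chi(f+\mu_1)=f+\mu_2 .
\]
Write $\chi=e^v$, where $v$ is a vector field on $U_0$ with coefficients in $\m R'$. Since $\m J=0$, the field $v$ kills $\OO_{U_0,p}\otimes J$. So $(e^v-1)f=\mu_2-\mu_1$. Applying the operator $v/(e^v-1)=1-v/2+\cdots$ gives
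\[
v(f)=\mu_2-\mu_1 .
\]
The left side lies in $I_0\otimes R'$ and the right side in $\OO_{U_0,p}\otimes J$. So both lie in $I_0\otimes J$. As \eqref{mu} holds on a neighborhood of $p$, the classes patch.

If they vanish, then $\mu=w(f)$ for a vector field $w$ with coefficients in $J$, and we replace $\psi'$ by $(1-w)\psi'$.
\end{proof}

Changing $c'$ changes $\mu$ by a constant. So there is exactly one lift $c'$ for which the class lies in $N\otimes J$. We call this class the \emph{obstruction}. By the independence of choices, $c'$ and the obstruction are compatible with passing to quotients of $R'\to R$.

\subsection{The number of equations}

\begin{proposition}\label{formal}
There is an ideal $\fa\subseteq\m\hat\Lambda$ with at most $\nu$ generators such that each $\hat\Lambda/(\fa+\m^{k+1})$ is trivial for a suitable constant. The trivializations can be chosen compatibly in $k$.
\end{proposition}

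\begin{proof}
Start with $\fa_0=\m$ and $c_0=0$. Suppose that $(\Lambda/\fa_k,c_k)$ is trivial. In a fixed basis of $N$, represent the obstruction for
\[
\Lambda/\m\fa_k\to\Lambda/\fa_k
\]
by a $\nu$-tuple $o_k$ of elements of $\fa_k$. Put
\[
\fa_{k+1}=\m\fa_k+(o_k),
\]
and let $c_{k+1}$ be the image of the distinguished lift of $c_k$. By Lemma \ref{glue}, $(\Lambda/\fa_{k+1},c_{k+1})$ is trivial.

Compatibility with quotients gives $o_{k+1}\equiv o_k$ modulo $\m\fa_k$. Hence $\fa_{k+1}=\m\fa_k+(o_l)$ for all $l\geq k$. By induction on $k$,
\[
\fa_k=\m^{k+1}+(o_l)\qquad(k\leq l+1).
\]
In particular $\fa_k=\fa_{k+1}+\m^{k+1}$. So $\fa=\varprojlim\fa_k/\m^{k+1}$ is an ideal of $\hat\Lambda$ whose image in each $\Lambda/\m^{k+1}$ is $\fa_k/\m^{k+1}$. Each of these images has $\nu$ generators. By Artin--Rees, $\fa\cap\m^{k+1}\hat\Lambda\subseteq\m\fa$ for large $k$. So $\fa$ has $\nu$ generators.
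\end{proof}

\section{Obstructions along an arc}\label{arc}

\subsection{Tame points}

The \emph{distinguished subvarieties} of $H_0$ are the images of the irreducible components of its normal cone in a smooth ambient space. Locally, a change of ambient space only changes this cone by a vector bundle factor, so they are intrinsic \cite[\S1]{Be}. They include the irreducible components of $H_0$. Let $H_0^\circ$ be the set of smooth points of $(H_0)_{red}$ which lie on only one distinguished subvariety. It is Zariski-open and dense, and we call its points \emph{equisingular}. Put $V^\circ=V\cap H_0^\circ$.

By adding a square we may assume in every chart that $f\not\equiv0$. Let $F_p$ be the Milnor fiber of $f$ at $p$. For $q\in V$ near $p$, there is an inclusion $F_q\subset F_p$.

\begin{definition}\label{tame}
A point $p\in V$ is \emph{tame} if $V$ has pure dimension near $p$ and, in some chart, the map on reduced homology
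\[
\tilde H_*(F_q)\to\tilde H_*(F_p)
\]
is injective for all $q\in V^\circ$ sufficiently near $p$.
\end{definition}

We shall use a basic fact about isolated critical points \cite[Chapter 2]{AGV}. Under a small deformation of the function, the reduced homology of the Milnor fiber is the direct sum of the reduced homologies of the Milnor fibers of the new critical points. Each summand is non-zero.

The following lemma is standard in equisingularity theory.

\begin{lemma}\label{thom}
Let $q\in V^\circ$, and let $(x,y)$ be coordinates on $U_0$ at $q$ such that $x=(x_1,\dots,x_d)$ restricts to coordinates on $V_{red}$.

i) Near $q$ the set $\{\partial_yf=0\}$ equals $V$, uniformly for compact families of such coordinates.

ii) The Milnor fiber of $f$ on the slice $x=x(q)$ maps to $F_q$ by a homology isomorphism, and $q$ is tame.
\end{lemma}

\begin{proof}
The limits of the directions $[df]$ at points of $V$ form the exceptional divisor of the blow-up of $I_0$, that is, the projectivized normal cone. Near $q$ each of its components dominates $V$. At a general point of such a component in the normalized blow-up, write $f=\sigma^k$ and $\partial_jf=\sigma^a\xi_j$, where $\sigma$ defines the divisor and $\xi\neq0$. Then
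\[
\sum\xi_j\,du_j=k\sigma^{k-1-a}d\sigma
\]
restricts to zero on the divisor. So, by continuity, all limits of $[df]$ at $q$ annihilate $T_qV_{red}$. No non-zero combination of the $dx_j$ does so. This proves i).

Take a small Milnor ball $|y|\leq\delta$ in the slice, and then a small polydisk $D$ in $x$. By i), a nearby level set of $f$ in $D\times\{|y|\leq\delta\}$ is a fiber bundle over $D$. Such boxes form a basis of neighborhoods of $q$, so we get the first assertion of ii). For $q'\in V$ near $q$, the only critical point on the slice through $q'$ is $q'$. So the Milnor fiber of that slice at $q'$ carries all the homology of the bundle, and $F_{q'}\to F_q$ is a homology isomorphism.
\end{proof}

A point at which $f=h^k$, with $h$ reduced and $k\geq2$, is also tame. Indeed $F_q$ then consists of $k$ contractible pieces, and the values of $h$ keep them apart in $F_p$.

\subsection{Critical values on slices}

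For the rest of this section we fix an arc in $B_V$ and pull everything back to it. Thus $t$ is a single variable, and normalized charts agree as in Proposition \ref{atlas}.

Consider first any finite flat cover $\Gamma\to D\times\Delta$, where $D$ is a polydisk with coordinate $x$, and a holomorphic function on $\Gamma$. Put $t=s^e$ with $e$ sufficiently divisible. Near $(x,0)$, for $x$ outside a nowhere dense analytic subset of $D$, the cover $\Gamma_{red}$ is branched only along $t=0$. Its sheets are then holomorphic in $(x,s)$. The values $c_i(x,t)$ of the function on the sheets are Puiseux series in $t$ with coefficients holomorphic in $x$.

Let $\rho\leq\infty$ be the least exponent of $t$ at which some $c_i$ has a non-constant coefficient. By analytic continuation $\rho$ is the same on every open subset of $D$.

\begin{lemma}\label{puiseux}
Let $r\leq\rho$ be rational. There are finitely many Puiseux polynomials $a(t)$ with exponents less than $r$, and monic polynomials $P_a(z;x)$ with coefficients holomorphic on $D$, with the following property. For every $x\in D$, the values over $\{x\}\times\Delta$ are, counted with multiplicity, of the form
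\[
a(t)+zt^r+o(t^r),\qquad P_a(z;x)=0,
\]
and every such pair $(a,z)$ occurs.
\end{lemma}

\begin{proof}
For general $x$ write $c_i=a_i(t)+g_i(x)t^r+\cdots$, and put $P_a=\prod_{a_i=a}(z-g_i)$. The characteristic polynomial $\chi(w;x,t)=\prod(w-c_i)$ is holomorphic on $D\times\Delta$, and
\[
\chi(a(t)+zt^r;x,t)=C_a\,t^{k_a}P_a(z;x)+(\text{higher powers of }t)
\]
with constants $C_a\neq0$ and $k_a$. So $P_a$ extends holomorphically to $D$, and the identity holds for all $x$. For fixed $x$, factor $\chi$ over the Puiseux series and compare leading terms. This accounts for all roots, because $\sum\deg P_a=\deg\chi$.
\end{proof}

Now let $q\in V^\circ$. Take a chart at $q$ and coordinates $(x,y,t)$ on it such that $x$ restricts to coordinates on $V_{red}$. By Lemma \ref{thom},
\begin{equation}\label{polar}
\Gamma=\{\partial_y\Phi=0\}
\end{equation}
is a complete intersection, finite and flat over the $(x,t)$-space. We apply the above to the function $\Phi$ on $\Gamma$, so that the $c_i$ are the critical values of $\Phi$ on the slices. We obtain an exponent $\rho(q)>0$. For rational $r\leq\rho(q)$ we also obtain the finite set $G_r(q)\subset\C$ of all roots of the polynomials $P_a(\,\cdot\,;x(q))$.

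\begin{lemma}\label{indep}
The number $\rho(q)$ and the sets $G_r(q)$ do not depend on the chart or the coordinates. The number $\rho(q)$ depends only on the irreducible component of $V$ containing $q$. If it is infinite, that component deforms.
\end{lemma}

\begin{proof}
Adding squares changes nothing. By Proposition \ref{atlas} it suffices to compare two systems $x,x'$ in one chart. Composing $x'$ with a biholomorphism of $(\C^d,0)$, we may assume that $x'=x$ on $V_{red}$. Put
\[
\xi=x+\lambda(x'-x),
\]
with $\lambda$ in a bounded disk containing $0$ and $1$. By Lemma \ref{thom} i), the corresponding sets \eqref{polar} form a finite flat cover of the $(\xi,\lambda,t)$-space. Let $\rho$ be its exponent.

On a sheet, the relative differential of $\Phi$ equals $\sum\eta_j\,d(x_j+\lambda(x'_j-x_j))$ for certain functions $\eta_j$, where $\lambda$ is held fixed. Differentiating the critical value $c(\xi,\lambda,t)$ therefore gives
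\[
\frac{\partial c}{\partial\xi_j}=\eta_j,\qquad
\frac{\partial c}{\partial\lambda}=-\sum_j(x'_j-x_j)\frac{\partial c}{\partial\xi_j}.
\]
The factors $x'_j-x_j$ vanish on the sheet at $t=0$. So, if $\rho$ is finite, $\partial c/\partial\lambda$ has order greater than $\rho$. In all cases the polynomials $P_a$ for $r\leq\rho$ are thus independent of $\lambda$, and for $r=\rho<\infty$ one of them is non-constant in $\xi$. Restricting Lemma \ref{puiseux} to $\lambda=0$ and $\lambda=1$ proves the first assertion.

It follows that $\rho(q)$ is locally constant on $V^\circ$, which gives the second. If $\rho(q)=\infty$, then $\partial_x\Phi=\partial_xc_i=0$ on every sheet. So $\Gamma$ is contained, as a set, in the Hilbert scheme. It is flat over $\Delta$ and contains a neighborhood of $q$ in $V$.
\end{proof}

\subsection{A maximum principle}

\begin{proposition}\label{bounded}
Suppose that $r=\min_{q\in V^\circ}\rho(q)$ is finite. If $p\in V$ is tame, then the sets $G_r(q)$ are bounded for $q\in V^\circ$ near $p$.
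\end{proposition}

\begin{proof}
Let $d=\dim_pV$, which we may assume positive, and take a chart as in Definition \ref{tame}. Choose linear coordinates $(x,y)$ centered at $p$, with $x\in\C^d$, such that $f(0,y)$ has an isolated critical point. Choose a small Milnor ball $|y|\leq\delta$ for $f(0,y)$. Then choose a polydisk $D$ and $\eta>0$, and shrink $\Delta$, so that the following hold. The box $D\times\{|y|\leq\delta\}$ lies in a Milnor ball of $f$ at $p$, and in the neighborhood given by tameness. The set \eqref{polar} avoids $|y|=\delta$, and so is finite and flat over $D\times\Delta$. For $|w|<\eta$, the level sets $\Phi(x,\cdot\,,t)=w$ are transverse to the sphere $|y|=\delta$.

\emph{Step 1: the values on a boundary.}
The fiber of $\Gamma$ at $t=0$ consists of $V$ and possibly other components. The function $f$ does not vanish identically on any of the latter, since otherwise $\partial_xf$ would vanish there too. So there is a nowhere dense analytic set $Z\subset D$ off which the sheets of $\Gamma$ are holomorphic in $(x,s)$, and are of two kinds. A sheet of the first kind tends, as $t\to0$, to a point of $V^\circ$ where $x$ gives coordinates. Its critical value is
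\[
c=a(t)+g(x)t^r+\cdots,
\]
where $a$ belongs to a fixed finite set $\mathcal A$ of Puiseux polynomials with exponents in $(0,r)$. The numbers $g(x)$ make up the sets $G_r$. A sheet of the second kind has $c(x,0)\neq0$.

After a linear change, write $x=(x_1,x')$ so that $Z$ does not contain the $x_1$-axis. Choose $\epsilon,\epsilon'$ so that the compact set $\{|x_1|=\epsilon,\ |x'|\leq\epsilon'\}$ avoids $Z$. Let $R$ exceed all values of $|g|$ on this set. Shrinking $\eta$ and $\Delta$, we may assume that no critical value over this set lies in the region
\[
\mathcal R=\{(s,w):|w|<\eta,\ \ |w-a(t)|>R|t|^r\text{ for all }a\in\mathcal A\}.
\]
For $\Delta$ small, each fiber of $\mathcal R$ over the $s$-disk is a disk with disjoint closed disks, or its center, removed. So $\mathcal R$ is connected.

Fix $x'$ with $|x'|<\epsilon'$, and let $L$ be the disk $\{|x_1|\leq\epsilon\}\times\{x'\}$. We claim that $|g|\leq R$ on $L-Z$. By continuity of $G_r$ on $V^\circ$, this will prove the proposition.

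\emph{Step 2: a family of pairs.}
Suppose that a branch $g$ has $|g|>R$ on an open subset of $L-Z$. It is not constant, since it continues analytically to the boundary of $L$. So the corresponding critical value $c$ is non-constant in $x_1$ for small $s\neq0$. For fixed $s$, the function $\Phi$ on $L\times\{|y|\leq\delta\}$ has at most countably many critical values. We can therefore choose a point $x^0$ of this open subset, and a sequence $s_k\to0$, such that each $w_k=c(x^0,s_k)$ is a \emph{regular} value of that function. For large $k$ we have $(s_k,w_k)\in\mathcal R$.

Let $q\in V^\circ$ be the point over $x^0$ to which the sheet tends. Let $Q$ be a small Milnor ball about $q$ for $f$ on the slice $x=x^0$. Shrink $\eta$ and then $\Delta$, so that the levels $|w|<\eta$ are transverse to $\partial Q$ and contain all the critical points in $Q$. For $(s,w)\in\mathcal R$ put
\[
F^Q_{s,w}=Q\cap\{\Phi=w\}\ \subset\ F^L_{s,w}=\{x\in L,\ |y|\leq\delta,\ \Phi=w\}.
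\]
By Step 1, both are proper families over $\mathcal R$ which are submersive along their boundaries and corners. By the theorems of Remmert and Sard, their singular members lie over a nowhere dense analytic subset. The complement $\mathcal R^*$ is connected, and over it
\begin{equation}\label{incl}
\tilde H_*(F^Q_{s,w})\to\tilde H_*(F^L_{s,w})
\end{equation}
is a map of local systems.

\emph{Step 3: the contradiction.}
At a point $(0,w)\in\mathcal R^*$ with $w$ small we have $F^L_{0,w}\subset F_p$. By Lemma \ref{thom} ii) and tameness, \eqref{incl} is injective there.

Now fix a large $k$. The function $\Phi$ on $Q$, for $s=s_k$, has a critical point $q_k$ with value $w_k$. For general $w$ near $w_k$, the Milnor fiber of $q_k$ contributes a non-zero summand to $\tilde H_*(F^Q_{s_k,w})$. But on $L\times\{|y|\leq\delta\}$ the function $\Phi$ is a submersion at $q_k$. So this Milnor fiber lies in a contractible subset of $F^L_{s_k,w}$, and \eqref{incl} is not injective at $(s_k,w)$.
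\end{proof}

\section{The main theorem}\label{mainsec}

\begin{theorem}\label{main}
Let $X/B$ be a smooth projective family of $K$-trivial threefolds. Let $V$ be a connected Zariski-open subscheme of the Hilbert scheme of curves on $X_0$, with period locus $B_V$.

i) If $\nu(V)$ is finite, there is an analytic subgerm $B'\subseteq B_V$ with
\[
\dim B'\geq\dim B_V-\nu(V)
\]
such that $H\times_BB'$ is flat over $B'$ at every point of $V$. In particular $V$ deforms along every arc in $B'$.

ii) If $\nu(V)=0$, then at every $p\in V$ there is an isomorphism of germs over $B_V$,
\[
(H\times_BB_V,p)\cong(V,p)\times B_V .
\]
In this case $V$ deforms along an arc if and only if the arc lies in $B_V$.

iii) Suppose that all points of $V$ are tame, and that every holomorphic function on the normalization of $V_{red}$ is locally constant. Then $V$ deforms along an arc if and only if the arc lies in $B_V$.
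\end{theorem}

\begin{proof}
The ``only if'' statements are Lemma \ref{nec}.

i) We use the local flattener of \cite{HLT}. For each $p\in V$ there is an ideal $\mathfrak b_p\subset\Lambda$ such that the Hilbert scheme is flat at $p$ over a quotient of $\Lambda$ exactly when $\mathfrak b_p$ maps to zero in that quotient. Let $B'$ be defined by $\mathfrak b=\sum_p\mathfrak b_p$. By Proposition \ref{formal}, $\mathfrak b\hat\Lambda\subseteq\fa+\m^{k+1}\hat\Lambda$ for all $k$. Hence $\mathfrak b\hat\Lambda\subseteq\fa$, and
\[
\dim B'\geq\dim\hat\Lambda/\fa\geq\dim B_V-\nu(V).
\]
A space flat over a disk is the closure of its part over the punctured disk, which gives the last assertion.

ii) Now $\fa=0$. So there is a formal change of coordinates $u\mapsto\psi(u,t)$, the identity at $t=0$, which carries $\Phi$ to $f(u)+c(t)$ modulo the ideal of $B_V$. Differentiating in $u$, we get a formal solution $(\psi,M,b_l)$ of the analytic equations
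\[
(\nabla\Phi)(\psi,t)=M\,\nabla f(u)+\sum_l\pi_l(t)\,b_l .
\]
Here the $\pi_l$ generate the ideal of $B_V$, and $M$ is an invertible matrix. By Artin's approximation theorem \cite{Ar} there is a convergent solution with the same $1$-jet. It gives the required isomorphism.

iii) Take an arc in $B_V$. By Lemma \ref{indep} it is enough to show that $r=\min\rho(q)$ is infinite. Suppose that it is finite. By Lemmas \ref{puiseux} and \ref{indep}, the sets $G_r(q)$ form an analytic hypersurface in $V^\circ\times\C$, finite over $V^\circ$. On each component of $V^\circ$, the elementary symmetric functions of its sheets are holomorphic. By Proposition \ref{bounded} they are locally bounded on $V$. They therefore extend to the normalization, and so are constant. Thus all the coefficients of $t^r$ in the critical values are constant, contrary to the definition of $r$.
\end{proof}

By Hartogs' theorem, the condition on functions in iii) holds when $\bar V-V$ has codimension at least two in each component of $\bar V$. If such a $V$ is reduced, then $\nu(V)=0$. So in both criteria, subsets of codimension two may be discarded. An isolated point of $H_0$ of any multiplicity is equisingular, so iii) contains the fact that isolated curves always deform.

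\begin{corollary}\label{ghc}
Let $B$ be a disk, and let $V$ be as in ii) or iii) of Theorem \ref{main}. Suppose that the periods of $\Omega_t$ on $H_1(A_V)$ vanish. Then, for small $t\neq0$, families of curves on $X_t$ generate abelian subvarieties $A'_t\subseteq J(X_t)$ with
\[
H_1(A_V)\subseteq H_1(A'_t)\subseteq H_3(Y).
\]
The hypothesis on periods holds if $M_0$, or any abelian subvariety of $M_0$ containing $A_V$, extends to a family of abelian subvarieties annihilating $H^{3,0}(X_t)$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{main} with Lemmas \ref{AJ} and \ref{nec}.
\end{proof}

Notice that $H_1(A_V)$ is not assumed to remain inside a sub-Hodge structure of level one. That is part of the conclusion.

We have not proved the variational generalized Hodge conjecture for an arbitrary family of curves. The first example below shows that it cannot always be proved by deforming the given family. That example refutes the assertion of \cite[\S1.4]{C3}, and with it the proof of \cite[Theorem 5.1]{C3}. It does not contradict the statement about abelian varieties in that theorem, since its Abel--Jacobi image is zero.

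The step which fails is in \cite[\S4]{C3}, where certain Abel--Jacobi coordinates on a thickened family are inferred to be constant along the fibers because their image is finite. Modulo $t^2$, however, a function $t\,g(x)$ has finite image for every $g$.

\section{Two examples}\label{ex}

\subsection{A family of lines which does not deform}

\begin{theorem}\label{counter}
There are a smooth projective toric fourfold $P$, a family of smooth anticanonical hypersurfaces $X_t\subset P$ over a two-dimensional polydisk $B$, and a connected component $V$ of the Hilbert scheme of $X_0$, such that:

i) $V$ is $\PP^1$ with two embedded points, and $\nu(V)=2$;

ii) its members are smooth rational curves $Z$ with $H^1(N_{Z/P})=0$;

iii) $M_0=0$, and hence $B_V=B$;

iv) $V$ deforms along no non-constant arc in $B$.
\end{theorem}

The curves will sweep out a non-normal del Pezzo surface of degree $7$. Such surfaces and their smoothings were studied by Gross \cite{Gr} and Wilson \cite{W2} in connection with contractions of Calabi--Yau threefolds. What we need in addition is a global model with properties ii) and iii).

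\begin{proof}
\emph{The threefolds.}
Let $T\to\PP^1$ be the $\PP^2$-bundle with Cox coordinates $s_0,s_1$ on the base and $x,y,z$ on the fibers. Let $P\to T$ be the $\PP^1$-bundle with fiber coordinates $v,w$. The classes of the coordinates are
\[
\begin{array}{c|c|c|c|c}
s_0,\ s_1&x,\ y&z&v&w\\ \hline
F&\xi-F&\xi&D&D+\xi+F
\end{array}
\]
Thus $-K_P=2D+4\xi+F$. The class $4\xi+F$ is very ample on $T$, and $D+2\xi+2F$ is very ample on $P$. For $t=(t_1,t_2)$ put
\[
q_t=s_0x^2+s_1y^2+z(t_1x+t_2y),
\]
and define $X_t$ by
\begin{equation}\label{eq}
w^2q_t+vw(z^3+C)+v^2G=0 .
\end{equation}
Here $C\in H^0(T,3\xi)$ vanishes on $\{x=y=0\}$, and $G\in H^0(T,4\xi+F)$. Let $\mathbb A$ be the affine space of such pairs $(C,G)$.

We identify the divisor $\{v=0\}$ with $T$. It meets $X_0$ in the surface $\Sigma=\{q_0=0\}$, which is singular only along $x=y=0$. There the derivative of \eqref{eq} in $v$ is $wz^3\neq0$. So $X_0$ is smooth along $\Sigma$ for every $(C,G)$. By Bertini's theorem it is smooth elsewhere for general $(C,G)$. It is connected since $H^1(P,K_P)=0$. We take $(C,G)$ very general.

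\emph{The curves.}
Let $\ell$ be a line in a fiber of $\{v=0\}\to\PP^1$. Then $D\cdot\ell=-1$, $\xi\cdot\ell=1$ and $F\cdot\ell=0$. So $\ell$ is a line for the above polarization, and every line numerically equivalent to it lies in such a fiber. The bundle $N_{\ell/P}$ has a filtration with quotients $\OO(1)$, $\OO$, $\OO(-1)$. This gives ii), and shows that these lines are parametrized by the smooth dual bundle of $T$.

The relative Hilbert scheme in this class is therefore the scheme of lines contained in the conics $q_t=0$. The discriminant of $q_t$ is
\[
-\tfrac14\,(t_2^2s_0+t_1^2s_1).
\]
For $t\neq0$ exactly one conic is singular, so $X_t$ contains at most two of our lines. For $t=0$ the lines are $\beta x=\alpha y$ in the fiber $s_0\alpha^2+s_1\beta^2=0$, for $[\alpha:\beta]\in\PP^1$. Let $V$ be their Hilbert scheme. This gives iv).

Where $\beta\neq0$, put $s_0=1$ and write a line as $x=\lambda y+\zeta z$. After eliminating $s_1=-\lambda^2$, the equations of the relative Hilbert scheme are
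\[
\zeta^2+t_1\zeta=0,\qquad2\lambda\zeta+t_1\lambda+t_2=0 .
\]
At $t=0$ the ideal is $(\zeta^2,\lambda\zeta)$. The open set $\alpha\neq0$ is symmetric. So the nilradical of $\OO_V$ has length two, which gives i).

\emph{The intermediate Jacobian.}
Let $\mathcal X\subset P\times\mathbb A$ be the total space of the threefolds $X_0$, and put $P^\circ=\{v\neq0\}$. The complement of $\Sigma\times\mathbb A$ in $\mathcal X$ is a bundle of affine spaces over $P^\circ$, which is in turn a line bundle over $T$. So $\mathcal X$ is smooth, and this complement has $H^3=0$. By Poincar\'e duality,
\[
H^3_{\Sigma\times\mathbb A}(\mathcal X)\cong H_3(\Sigma).
\]
This group vanishes, because $\Sigma$ is the disjoint union of the curve $\{x=y=0\}\cong\PP^1$ and an affine line bundle over $\PP^1$. Hence $H^3(\mathcal X)=0$. By Deligne's theorem \cite{De}, every monodromy invariant class in $H^3(X_0)$ comes from a smooth compactification of $\mathcal X$, and hence from $\mathcal X$. So there are no non-zero invariants.

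At $t=0$, the linear system spanned by the equations \eqref{eq} maps $P^\circ$ injectively and immersively to projective space. Indeed the sections $G$ embed $T$. A fiber coordinate is given by some $wC$ where $(x,y)\neq(0,0)$, and by $w^2q_0+wz^3$ over the curve $x=y=0$. All singular points of members lie in $P^\circ$. So the discriminant in $\mathbb A$ is an affine part of a dual variety, and is irreducible. It is a hypersurface, since otherwise the monodromy would be trivial, whereas $H^{3,0}(X_0)\neq0$. By projective biduality its general member has a single node.

By Picard--Lefschetz theory, the monodromy group is thus generated by transvections in vanishing cycles which are conjugate up to sign. These span $H^3(X_0)$, since there are no invariants. A non-zero invariant subspace pairs non-trivially with some vanishing cycle, so it contains that cycle, and then all of them. Thus the monodromy is irreducible.

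On the universal cover of the complement of the discriminant, the condition that a given rational subspace be a sub-Hodge structure inside $H^{2,1}\oplus H^{1,2}$ is closed and analytic. There are countably many such subspaces. At a very general point, the largest one satisfying the condition therefore satisfies it everywhere, and so is invariant under monodromy. It is a proper subspace, hence zero. This gives iii).
\end{proof}

The two local equations above are the partial derivatives of
\[
\lambda\zeta^2+(t_1\lambda+t_2)\zeta .
\]
Its critical value on the slice through $\lambda$ is $-(t_1\lambda+t_2)^2/4\lambda$. This is a pole of the kind which Proposition \ref{bounded} excludes at tame points. Accordingly, the Milnor fiber of $\lambda\zeta^2$ at the origin is connected, while the nearby Milnor fibers have two components.

\subsection{Lines on the Fermat quintic}

The Hilbert scheme of lines on the Fermat quintic threefold consists of $50$ curves of multiplicity two, crossing at $375$ points \cite{AK}. Its local rings are
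\[
\C\{x,y\}/(y^2)\qquad\text{and}\qquad\C\{x,y\}/(x^3y^2,x^2y^3),
\]
the latter at the crossings \cite{CK1}.

In a minimal chart, $f$ vanishes on the support of this scheme and has the indicated gradient ideal. It is therefore divisible by $y^3$, respectively $x^3y^3$, and comparing orders at the origin shows that the quotient is a unit. So $f=h^3$ with $h$ reduced, and every point is tame, although the scheme is nowhere reduced.

By Theorem \ref{main} iii), the $50$ families all deform along an arc of quintics if and only if the periods of $\Omega_t$ vanish on the $3$-cycles which they sweep out. Along the pencil
\[
x_0^5+\dots+x_4^5-5t\,x_0\cdots x_4=0
\]
the abelian variety $M_0$ deforms, by the Hodge-theoretic computation in \cite[\S6]{C3}. So, as a special case, we recover van Geemen's theorem (see \cite{AK}) that the general member of this pencil contains a continuous family of lines.

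\end{document}
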